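# A short proof of the Neighbourhood Theorem for generalised lattice modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Manjunath and Smith introduced modules $M_L^{(k)}$ that encode the generalised Frobenius numbers of a lattice $L$. Their Neighbourhood Theorem describes the minimal generators of these modules. We give a self-contained proof in two paragraphs, with no syzygies and no induction over the modules. It yields a stronger statement, and reduces the radius from $k-1$ to the sharp value $\lfloor k/2\rfloor$. We also give short proofs of their companion theorems, including the sharp bound $F_{k+1}-F_k\le m_2$.

## 1. Introduction

### Notation

Let $\mathbb K$ be a field, let $S=\mathbb K[x_1,\dots,x_n]$, and let $L$ be a subgroup of $\mathbb Z^n$. Order $\mathbb Z^n$ coordinatewise. For a finite nonempty set $P\subseteq\mathbb Z^n$, write $\bigvee P$ for its coordinatewise maximum, so that $x^{\bigvee P}=\operatorname{lcm}\{x^p:p\in P\}$. For $w\in\mathbb Z^n$ and $k\ge1$, put
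$$D(w)=\{p\in L: p\le w\},\qquad E_k=\{w\in\mathbb Z^n:|D(w)|\ge k\}.$$
The set $E_k$ is stable under adding elements of $L$ or of $\mathbb Z_{\ge0}^n$.

The *$k$-th lattice module* $M_L^{(k)}$ is the $\mathbb K$-span of the Laurent monomials $x^w$ with $w\in E_k$. It is a module over $S$, and over the group algebra $S[L]$, where $p\in L$ acts as multiplication by $x^p$. Its *minimal generators* are the $x^w$ with $w$ minimal in $E_k$. Over $S[L]$ they are taken up to translation by $L$.

The *lattice ideal* is
$$I_L=\langle x^u-x^v: u,v\in\mathbb Z^n_{\ge0},\ u-v\in L\rangle .$$
Fix a set $B$ of such binomials that generates $I_L$. The graph $G_L$ has vertex set $L$, and two points are adjacent if they differ by $u-v$ for some $x^u-x^v\in B$. Let $N^{(r)}(q)$ be the ball of radius $r$ about $q$ in $G_L$. A subset of $L$ is *connected* if it induces a connected subgraph.

Manjunath and Smith [MS] work in the following setting.

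> $(*)$ The integers $a_1,\dots,a_n$ are positive with greatest common divisor $1$, where $n\ge2$. We put $\deg w=\sum a_iw_i$. The lattice $L$ has finite index in $\{w\in\mathbb Z^n:\deg w=0\}$.

In this setting, put
$$F_k=\max\{\deg w:w\notin E_k\},\qquad m_k=\min\{\deg w:w\in E_k\}.$$
When the index is one, $F_k$ is the generalised Frobenius number of Beck and Robins [BR]. It is the largest integer with fewer than $k$ representations as a non-negative integer combination of the $a_i$.

### Previous results

The main structure theorem of [MS] is the following. We use the numbering of the arXiv version.

**Neighbourhood Theorem** [MS, Theorems 1.8 and 2.10]. *Assume $(*)$, and let $B$ be a minimal generating set. Up to translation by $L$, every minimal generator of $M_L^{(k)}$ is the least common multiple of the monomials of $k$ points of $N^{(k-1)}(0)$, one of which is $0$.*

The only earlier proof I know for general $k$ is the original one. It has three stages.

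1. It introduces auxiliary modules $M^{(k)}_{L,\mathrm{mod}}$ and a map on their syzygies, and sorts the generators of $M_L^{(k+1)}$ into three types (Theorem 2.7).
2. It proves three lemmas on fibre graphs and dominated paths, the first by induction on the length of a binomial expression (Lemmas 2.12–2.14).
3. It inducts on $k$, treating exceptional generators and images of syzygies separately, and moving distant lattice points inward along paths.

The case $k=2$ has a counterpart in factorisation theory: a minimal element with at least two factorisations is a Betti element [GH, §3].

The same paper proves that the suitably twisted modules $M_L^{(k)}$ fall into finitely many isomorphism classes [MS, Theorem 1.12]. From this it deduces that $F_{k+1}-F_k$ takes finitely many values [MS, Theorem 1.14]. The proof of its Proposition 4.4 gives the bound
$$F_{k+1}-F_k\le m_2+\max_j(F_j-m_j)-\min_j(F_j-m_j).\tag{1}$$

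For index one, the order of growth of $F_k$ is known [FS, AFH]. Also for index one, Woods [W] used the quasi-polynomiality of the restricted partition function to determine its level sets for large $k$. His result implies the two finiteness statements in that case. It does not concern the graph $G_L$.

### What is new

The main contribution is a direct proof of the following stronger form of the Neighbourhood Theorem.

**Theorem 1.** *Let $L$ be any subgroup of $\mathbb Z^n$, and let $B$ be any binomial generating set as above. Let $w$ be minimal in $E_k$, and let $q$ be any point of $D(w)$. Then $w=\bigvee P$ for a connected $k$-element set $P\subseteq L$ containing $q$. In particular, $P\subseteq N^{(k-1)}(q)$.*

Translating by $-q$ gives the Neighbourhood Theorem.

The proof rests on the observation that a minimal $w$ is the maximum of *any* $k$ lattice points below it. We may therefore choose these points to form a connected set, and we never need to compare $M_L^{(k)}$ with $M_L^{(k-1)}$. This removes stages 1 and 3. One linear functional replaces stage 2.

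The complete proof is in Section 2 and uses no outside result. The later sections contain consequences and complements:

- The radius $k-1$ can be replaced by $\lfloor k/2\rfloor$, which is sharp (Corollary 3).
- Bound (1) improves to the sharp bound $F_{k+1}-F_k\le m_2$, by an argument that does not use the finiteness theorem (Theorem 6).
- For a fixed lattice satisfying $(*)$, the optimal radius has order $k^{1/(n-1)}$ (Proposition 8).

## 2. Proof of Theorem 1

**Lemma 2.** *If $w\in\mathbb Z^n$ and $\emptyset\ne P\subsetneq D(w)$, then an edge of $G_L$ joins $P$ to $D(w)\setminus P$.*

*Proof.* Define a $\mathbb K$-linear map $\lambda:S\to\mathbb K$ by
$$\lambda(x^u)=\begin{cases}1&\text{if } w-u\in P,\\ 0&\text{otherwise.}\end{cases}$$
Pick $p\in P$ and $p'\in D(w)\setminus P$. The binomial $x^{w-p}-x^{w-p'}$ lies in $I_L$, and $\lambda$ sends it to $1$. As a vector space, $I_L$ is spanned by the monomial multiples of elements of $B$. So $\lambda$ is nonzero on one such multiple $x^u-x^v$. This means that exactly one of $w-u$ and $w-v$ lies in $P$. These two points differ by the exponent difference of an element of $B$, so both lie in $L$ and they are adjacent. Both are $\le w$, so both lie in $D(w)$. ∎

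*Proof of Theorem 1.* Start from $\{q\}$ and apply Lemma 2 a total of $k-1$ times, each time adding one adjacent point of $D(w)$. This is possible because $|D(w)|\ge k$. We obtain a connected $k$-element set $P\subseteq D(w)$ containing $q$, and every point of $P$ is within $k-1$ steps of $q$. The vector $\bigvee P$ dominates $k$ lattice points, so it lies in $E_k$. Since $\bigvee P\le w$ and $w$ is minimal in $E_k$, we have $\bigvee P=w$. ∎

Lemma 2 says that $D(w)$ is connected. After the substitution $p\mapsto w-p$, this is one direction of the fundamental theorem of Markov bases of Diaconis and Sturmfels [DS, Theorem 3.1]; see also [MS, Lemma 2.12]. Summing coefficients over one side of a cut is a standard device. No novelty is claimed for the lemma itself.

## 3. Halving the radius

**Corollary 3.** *Up to translation by $L$, every minimal element of $E_k$ equals $\bigvee P$ for a connected $k$-element set $P$ with $0\in P\subseteq N^{(\lfloor k/2\rfloor)}(0)$. For each $k$, no smaller radius works for all lattices satisfying $(*)$.*

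*Proof.* Take $P$ from Theorem 1 and choose a spanning tree of $P$. Let a longest path in the tree have $\ell\le k-1$ edges. Let $c$ be a vertex dividing this path into parts of lengths $\lfloor\ell/2\rfloor$ and $\lceil\ell/2\rceil$. The tree path from any vertex to $c$ can be continued along one of these parts, so its length is at most $\lceil \ell/2\rceil\le\lfloor k/2\rfloor$. Now translate by $-c$.

For sharpness, take $L=\mathbb Z(a_2,-a_1)$ and $B=\{x_1^{a_2}-x_2^{a_1}\}$. Then $G_L$ is a two-way infinite path. A ball of radius $r$ has $2r+1$ points, so it contains $k$ points only if $r\ge\lfloor k/2\rfloor$. ∎

**Example.** Take $L=(3,4,11)^\perp\cap\mathbb Z^3$ and $k=3$, with $B=\{x_1x_2^2-x_3,\ x_1^4-x_2^3\}$. The computation in [MS, §4.2] examines $66$ triples. Corollary 3 leaves six, each consisting of $0$ and two of the four vectors $\pm(1,2,-1)$, $\pm(4,-3,0)$. Their maxima have degrees $15,20,22,23,23,24$.

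Here $L$-orbits are determined by degree. The semigroup $\langle3,4,11\rangle$ contains $7,8,9$ but not $5$. So the minimal generators are those of degrees $15$ and $20$, namely $x_1x_2^3$ and $x_1^4x_2^2$. This agrees with [MS] up to translation.

## 4. The companion theorems

From now on assume $(*)$. This section is independent of Sections 2 and 3.

Let $H=\{w\in\mathbb Z^n:\deg w\ge0\}$. Each $E_k$ is nonempty, because $L$ is infinite, and is contained in $H$. Hence $m_k$ exists. We first record the standard fact that there are finitely many gaps.

**Lemma 4.** *The set $H\setminus E_1$ is a union of finitely many cosets of $L$. In particular, $F_1$ is finite.*

*Proof.* Let $e_1=(1,0,\dots,0)$. The group $L+\mathbb Ze_1$ has rank $n$, so it has finite index $N$ in $\mathbb Z^n$. It contains $N\mathbb Z^n$, so it has coset representatives $c_1,\dots,c_N\ge0$. Every coset of $L$ has the form $c_i+te_1+L$ with $t\in\mathbb Z$. If this coset lies in the $L$-stable set $H\setminus E_1$, then $-\deg c_i\le t<0$. ∎

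Let $g$ be the number of these cosets. Recall that the twist $M(u)$ of a $\mathbb Z^n$-graded module is given by $M(u)_c=M_{u+c}$.

**Theorem 5** (cf. [MS, Theorem 1.12]). *For each $k$, choose any $u_k\in E_k$ of degree $m_k$. The modules $M_L^{(k)}(u_k)$ fall into at most $2^g$ isomorphism classes of $\mathbb Z^n$-graded $S[L]$-modules, and hence of $\mathbb Z^n$-graded $S$-modules. In particular, they have finitely many Betti tables.*

*Proof.* We have $E_1=L+\mathbb Z_{\ge0}^n$, and $u_k$ has least degree in $E_k$. Therefore
$$E_1\subseteq E_k-u_k\subseteq H.\tag{2}$$
The middle set is a union of cosets of $L$, so there are at most $2^g$ possibilities for it. Multiplication by $x^{-u_k}$ is a graded $S[L]$-isomorphism from $M_L^{(k)}(u_k)$ onto the span of $\{x^w:w\in E_k-u_k\}$. ∎

This is the counting idea of [MS], with the inclusions (2) in place of their structure posets. Taking the largest degree in the complement of each set in (2) also gives
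$$-1\le F_k-m_k\le F_1.\tag{3}$$

**Theorem 6** (strengthening [MS, Theorem 1.14]). *For every $k\ge1$,*
$$0\le F_{k+1}-F_k\le m_2 .$$
*In particular, the successive differences take at most $m_2+1$ values.*

*Proof.* The lower bound holds because $E_{k+1}\subseteq E_k$.

For the upper bound, choose $u$ of degree $m_2$ dominating two distinct points $p,q\in L$. Suppose $\deg w>F_k+m_2$. Then $w-u$ dominates a $k$-element set $P\subseteq L$, so $w$ dominates every point of $P+p$ and of $P+q$. These two $k$-element sets are different, because their sums differ by $k(p-q)\neq0$. Their union has at least $k+1$ points, so $w\in E_{k+1}$. ∎

A related translation argument is applied to the sequence $(m_k)$ in [MS, Lemma 4.3]. The upper bound in Theorem 6 is attained for every $k$ when $n=2$ and the index is one. In that case $m_2=a_1a_2$ and $F_k=ka_1a_2-a_1-a_2$ [BR].

The inductive characterisation of generators is no longer needed for the Neighbourhood Theorem, but it too has a short proof.

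**Proposition 7** (cf. [MS, Theorem 1.10]). *Let $w$ be minimal in $E_{k+1}$. Then either $w$ is minimal in $E_k$, or some $L$-translate of $w$ equals $v\vee0$, where $v$ is minimal in $E_k$ and $v\not\ge0$.*

In the language of [MS], the first alternative says that $x^w$ is an exceptional generator of $M_L^{(k)}$. The second says that a translate of $x^w$ is the image of the syzygy between $x^v$ and $1$.

*Proof.* Choose $y\in E_k$ of least degree subject to $y\le w$. Then $y$ is minimal in $E_k$. If $y\neq w$, then $y\notin E_{k+1}$, so there is a point $q\in D(w)\setminus D(y)$. The vector $y\vee q$ lies in $E_{k+1}$ and is $\le w$, so it equals $w$. Thus $w-q=(y-q)\vee0$, and we take $v=y-q$. ∎

## 5. The optimal radius for a fixed lattice

Let $\rho_k$ be the least $r$ such that every minimal element of $E_k$ is, up to translation by $L$, the maximum of $k$ distinct points of $N^{(r)}(0)$. Corollary 3 gives $\rho_k\le\lfloor k/2\rfloor$.

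**Proposition 8.** *Fix $L$ satisfying $(*)$ and a finite set $B$. Then $\rho_k=\Theta(k^{1/(n-1)})$ as $k\to\infty$.*

*Proof.* Put $d=n-1$ and fix a basis $b_1,\dots,b_d$ of $L$. In this basis, the points of $N^{(r)}(0)$ have coordinates of size $O(r)$. So $|N^{(r)}(0)|=O((r+1)^d)$, which gives the lower bound.

For the upper bound, let $h=\sum_i(b_i\vee0)$ and $t=\lfloor k^{1/d}\rfloor$. The vector $th$ dominates the $(t+1)^d>k$ lattice points $\sum t_ib_i$ with $0\le t_i\le t$. Hence $m_k\le k^{1/d}\deg h$. If $w$ is minimal in $E_k$, then $w-e_1\notin E_k$, and (3) gives
$$\deg w\le F_k+a_1\le m_k+F_1+a_1=O(k^{1/d}).$$
For $p,q\in D(w)$, the vectors $w-p$ and $w-q$ are non-negative and have degree $\deg w$. Hence $\|p-q\|_1\le2\deg w$. So $p-q$ is a sum of $O(k^{1/d})$ vectors $\pm b_i$.

By Lemma 2, the set $D(b_i\vee0)$ is connected, so each $b_i$ is at finite distance from $0$ in $G_L$. By translation invariance, $p$ and $q$ are at distance $O(k^{1/d})$. Theorem 1 expresses $w$ as the maximum of $k$ points of $D(w)$. Translating one of them to $0$ completes the proof. ∎

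## References

[AFH] I. Aliev, L. Fukshansky and M. Henk, *Generalized Frobenius numbers: bounds and average behavior*, Acta Arith. 155 (2012), 53–62.

[BR] M. Beck and S. Robins, *A formula related to the Frobenius problem in two dimensions*, in Number Theory (New York Seminar 2003), Springer, 2004, 17–23.

[DS] P. Diaconis and B. Sturmfels, *Algebraic algorithms for sampling from conditional distributions*, Ann. Statist. 26 (1998), 363–397.

[FS] L. Fukshansky and A. Schürmann, *Bounds on generalized Frobenius numbers*, European J. Combin. 32 (2011), 361–368.

[GH] P. A. García-Sánchez and A. Herrera-Poyatos, *Isolated factorizations and their applications in simplicial affine semigroups*, arXiv:1804.00885.

[MS] M. Manjunath and B. Smith, *Commutative algebra of generalised Frobenius numbers*, Algebraic Combinatorics 2 (2019), 149–171; arXiv:1703.10884.

[W] K. Woods, *The generalized Frobenius problem via restricted partition functions*, arXiv:2011.00600.
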